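# A short proof of the Yang–Baxter equation for covariant bimodule connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carotenuto, Del Donno, Ó Buachalla and Razzaq proved that the flip map $\sigma$ of a covariant bimodule connection on a quantum homogeneous space satisfies the Yang–Baxter equation, provided the tangent space is generated by twisted primitive elements. Their proof computes the transpose of $\sigma$ and expands both sides of the equation. We show that the equation follows in a few lines from the fact that $\sigma$ is a comodule map. The argument works under a strictly weaker hypothesis and answers a question raised by those authors.

## 1. Statements

We work over $\mathbb C$ and use Sweedler notation. A *colinear* map is a map of left comodules.

Let $A$ be a bialgebra and $B$ a left $A$-comodule algebra. A *covariant calculus* is a $B$-bimodule and left $A$-comodule $\Omega$, with both $B$-actions colinear, together with a colinear derivation $d:B\to\Omega$ such that $\Omega=B\,dB$. Tensor products of forms are taken over $B$ and carry the tensor product coaction.

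A *covariant connection* is a colinear map $\nabla:\Omega\to\Omega\otimes\Omega$ with $\nabla(b\omega)=db\otimes\omega+b\nabla\omega$. It is a *bimodule connection* if there is a bimodule endomorphism $\sigma$ of $\Omega\otimes\Omega$, its *flip map*, such that
$$\sigma(\omega\otimes db)=\nabla(\omega b)-(\nabla\omega)b .$$
With $\sigma_1=\sigma\otimes\mathrm{id}$ and $\sigma_2=\mathrm{id}\otimes\sigma$, the Yang–Baxter equation reads $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$.

### 1.1 The known theorem

The setting is as follows; see [4, §5.2] or [7, §2.3]. Let $A$ be a Hopf algebra with bijective antipode $S$, let $L$ be a Hopf subalgebra of the finitary dual $A^\circ$, and put
$$B=\{b\in A:\ b_{(1)}\,l(b_{(2)})=l(1)\,b\ \text{ for all } l\in L\}.$$
This is a subalgebra with $\Delta B\subseteq A\otimes B$. One assumes that $A$ is faithfully flat as a right $B$-module. Write $B^+=B\cap\ker\varepsilon$.

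A *tangent space* is a finite-dimensional space $T\subseteq B^\circ$ of functionals vanishing at $1$, such that $T\oplus\mathbb C\varepsilon$ is a right coideal and $T$ is stable under the $L$-action $(l\xi)(b)=l(b_{(1)})\xi(b_{(2)})$. Put
$$I=\{b\in B^+:\xi(b)=0\text{ for all }\xi\in T\},\qquad V=B^+/I,$$
so that $T=V^*$. Let $[b]\in V$ be the class of $b-\varepsilon(b)1$. The calculus with tangent space $T$ is
$$\Omega=B\,dB\subseteq A\otimes V,\qquad db=b_{(1)}\otimes[b_{(2)}].$$
The coaction and the left $B$-action are those of the factor $A$, and the Leibniz rule determines the right action. One identifies $V$ with $\mathbb C\otimes_B\Omega=\Omega/B^+\Omega$ by sending $[b]$ to the class of $db$.

An element $X\in A^\circ$ is *$L$-twisted primitive* if $\Delta X=X\otimes K+K'\otimes X$ for some grouplike $K,K'\in L$.

**Theorem A** ([4, Theorem 5.11 and Corollary 5.12]). *Suppose that $T$ is generated as an $L$-module by restrictions to $B$ of $L$-twisted primitive elements. Then the flip map $\sigma$ of any covariant bimodule connection on $\Omega$ satisfies the Yang–Baxter equation. So do the induced map $\bar\sigma$ on $V\otimes V$ and its transpose $\check\sigma$ on $T\otimes T$.*

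This is the main theorem of [4]. Earlier, the equation was known in examples such as the Podleś sphere [2, Example 5.79]. Matassa [9] proved it for quantum projective spaces after composing both sides with the wedge product.

To my knowledge, the only previous proof of Theorem A is the one in [4]. It derives a formula for $\sigma$ and dualises it to
$$\check\sigma(lX\otimes Y)=l_{(1)}K'K^{-1}S(l_{(3)})Y\otimes l_{(2)}X .$$
It then applies this formula six times and compares the two sides, through expressions with up to nine Sweedler components of $l$.

### 1.2 What is new

We deduce Theorem A from the following statement.

**Theorem B.** *Let $A$ be a bialgebra, $B$ a left $A$-comodule algebra, and $\Omega$ a covariant calculus. Suppose that the vector space $B$ has a left $A$-module structure $\triangleright$ such that*
$$\omega b=(\omega_{(-1)}\triangleright b)\,\omega_{(0)}\qquad(\omega\in\Omega,\ b\in B).\tag{C}$$
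*Then the flip map of any covariant bimodule connection on $\Omega$ satisfies the Yang–Baxter equation.*

The proof, in §2, consists of three displayed equations. It uses no antipode, duality, flatness or finiteness. In §3 we check that (C) holds in the setting of Theorem A. These two sections are the whole proof. The formula for $\check\sigma$ and the expansion of the two sides are no longer needed.

On a quantum homogeneous space, take $\triangleright$ to be the adjoint action. Then (C) is the condition that defines the category ${}^A_B\mathrm{mod}_0$ in [4]. For calculi in this category, [4, Proposition 5.2] proves the wedge form of the equation, and the authors then ask whether the full equation holds. Theorem B shows that it always does.

Section 4 contains complements that the main proof does not use. These are a direct proof of the description of the Heckenberger–Kolb relations in [4, Theorem 7.7], and an example showing that Theorem B is strictly more general than Theorem A.

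**Credit.** Formula (1) below, for the adjoint action, and the primitivity of $T$ in §3 are observations of [4]. Both are reproved here. The last step of §2 is the classical way of deriving the braid relation from naturality [8], familiar from Yetter–Drinfeld modules [11, 12]. The point is that it applies here even though $\Omega$ is not assumed to be an $A$-module. A related criterion, which we do not use, is due to Beggs and Majid [1, Lemma 2.1]: the braid relation holds exactly when the covariant derivative of $\sigma$ is a bimodule map.

## 2. Proof of Theorem B

Applying (C) twice gives $xb=(x_{(-1)}\triangleright b)\,x_{(0)}$ for all $x\in\Omega\otimes\Omega$. Since $\nabla$ is colinear, the case $x=\nabla\omega$ reads $(\nabla\omega)b=(\omega_{(-1)}\triangleright b)\nabla\omega_{(0)}$. Apply $\nabla$ to (C) and subtract this identity:
$$\sigma(\omega\otimes db)=\nabla(\omega b)-(\nabla\omega)b=d(\omega_{(-1)}\triangleright b)\otimes\omega_{(0)}.\tag{1}$$

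The tensors $\omega\otimes db$ span $\Omega\otimes\Omega$, and the middle expression in (1) is built from colinear maps. Hence $\sigma$ is colinear.

Using (1) twice moves $db$ past any $x\in\Omega\otimes\Omega$:
$$\sigma_1\sigma_2(x\otimes db)=d(x_{(-1)}\triangleright b)\otimes x_{(0)}.\tag{2}$$

Now replace $x$ by $\sigma(x)$ in (2). By colinearity of $\sigma$, and then by (2) again,
$$\sigma_1\sigma_2\sigma_1(x\otimes db)=d(x_{(-1)}\triangleright b)\otimes\sigma(x_{(0)})=\sigma_2\sigma_1\sigma_2(x\otimes db).$$
The tensors $x\otimes db$ span $\Omega\otimes\Omega\otimes\Omega$. ∎

## 3. Proof of Theorem A

We verify (C) for the adjoint action $a\triangleright b=a_{(1)}bS(a_{(2)})$. The definition of $B$ gives $l|_B=l(1)\varepsilon$ for $l\in L$. Since $L$ is a subcoalgebra, it follows that
$$l(aba')=\varepsilon(b)\,l(aa')\qquad(l\in L,\ b\in B,\ a,a'\in A).\tag{3}$$

*Step 1: the adjoint action preserves $B$.* By (3), $l(a\triangleright b)=l(1)\varepsilon(a)\varepsilon(b)$ for $b\in B$. So applying $\mathrm{id}\otimes l$ to
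$$\Delta(a\triangleright b)=a_{(1)}b_{(1)}S(a_{(3)})\otimes(a_{(2)}\triangleright b_{(2)})\tag{4}$$
gives $l(1)\,a\triangleright b$, as required.

*Step 2: every $\xi\in T$ is primitive,* meaning that $\xi(bc)=\xi(b)\varepsilon(c)+\varepsilon(b)\xi(c)$ for $b,c\in B$. The generators $X|_B$ are primitive because $K|_B=K'|_B=\varepsilon$. If $\xi$ is primitive then so is $l\xi$, since by (3)
$$(l\xi)(bc)=l(b_{(1)}c)\,\xi(b_{(2)})+l(bc_{(1)})\,\xi(c_{(2)})=(l\xi)(b)\,\varepsilon(c)+\varepsilon(b)\,(l\xi)(c).$$
As $T=V^*$, we conclude that
$$[bc]=[b]\,\varepsilon(c)+\varepsilon(b)\,[c].\tag{5}$$

*Step 3: condition (C).* By (5),
$$(db)c=d(bc)-b\,dc=b_{(1)}c\otimes[b_{(2)}].$$
So the right action on $\Omega\subseteq A\otimes V$ is multiplication in the factor $A$. Condition (C) is now the identity $ac=(a_{(1)}\triangleright c)\,a_{(2)}$, which holds in any Hopf algebra.

Theorem B therefore gives the Yang–Baxter equation for $\sigma$. By (C), $B$ acts on the right of $V=\mathbb C\otimes_B\Omega$ through $\varepsilon$, so $\mathbb C\otimes_B\Omega^{\otimes n}=V^{\otimes n}$. Applying $\mathbb C\otimes_B-$ gives the equation for $\bar\sigma$, and transposing gives it for $\check\sigma$. ∎

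**The Heckenberger–Kolb calculi.** Let $A=\mathcal O_q(G)$ with $q>0$, $q\ne1$, and let $\alpha_r$ be a cominuscule simple root. Let $L$ be generated by all $K_i^{\pm1}$ and by the $E_j,F_j$ with $j\neq r$. The Heckenberger–Kolb calculus has tangent space $LE_r|_B\oplus LF_r|_B$. It has a unique covariant connection [5, Theorem 4.5], and this is a bimodule connection ([3, Corollary 6.7], reproved in §4). Since
$$\Delta E_r=E_r\otimes K_r+1\otimes E_r,\qquad \Delta F_r=F_r\otimes1+K_r^{-1}\otimes F_r,$$
its flip map satisfies the Yang–Baxter equation. This is [4, Theorem 7.6].

## 4. Complements

We keep the setting of §1.1, but drop the hypothesis on twisted primitive elements. The maximal prolongation of $\Omega$ is the quotient of its tensor algebra over $B$ by the ideal generated by
$$N=\Big\{\sum_i db_i\otimes dc_i\ :\ \sum_i b_i\,dc_i=0\Big\}.$$

We use Takeuchi's theorem [10, Theorem 1]. It says that, under our flatness assumption, $\mathbb C\otimes_B-$ is an equivalence from left $A$-comodules with a colinear left $B$-action to left $A/B^+A$-comodules. In particular, this functor reflects isomorphisms.

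**Proposition C.** *Suppose that $I=(B^+)^2$, and let $\nabla$ be a covariant connection on $\Omega$. Then:*

1. *$\nabla$ is a bimodule connection, and its flip map $\sigma$ satisfies the Yang–Baxter equation;*
2. *$N=\operatorname{im}(\mathrm{id}+\sigma)$, and this is generated as a left $B$-module by the elements $db\otimes dc+d(b_{(1)}\triangleright c)\otimes db_{(2)}$.*

*Proof.* The hypothesis gives (5). So Steps 1 and 3 of §3 apply, and (C) holds.

*Part 1.* The adjoint action preserves $B^+$ and satisfies $a\triangleright(bc)=(a_{(1)}\triangleright b)(a_{(2)}\triangleright c)$, so it descends to $V$. On $A\otimes V$ put
$$a\cdot(y\otimes v)=a_{(1)}yS(a_{(3)})\otimes(a_{(2)}\triangleright v).$$
By (4) we have $a\cdot((db)c)=d(a_{(1)}\triangleright b)\,(a_{(2)}\triangleright c)$, so this action preserves $\Omega=(dB)B$.

Define a bilinear map $s:\Omega\times\Omega\to\Omega\otimes\Omega$ by $s(\omega,\eta)=(\omega_{(-1)}\cdot\eta)\otimes\omega_{(0)}$. The second equality in (1) did not use the existence of $\sigma$. Together with (C), it gives
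$$s(\omega,(db)c)=d(\omega_{(-1)}\triangleright b)\otimes\omega_{(0)}c=\big(\nabla(\omega b)-(\nabla\omega)b\big)c .$$
Hence $s$ is left $B$-linear in $\omega$ and right $B$-linear in $\eta$. Writing $b\,dc=d(bc)-(db)c$, we also get
$$s(\omega,b\,dc)=\nabla(\omega bc)-\nabla(\omega b)c=s(\omega b,dc).$$
So $s$ is balanced over $B$ and defines the flip map. Theorem B now applies.

*Part 2.* Let $U=B\otimes_{\mathbb C}(B/\mathbb C1)$, with simple tensors written $b\,\delta c$. Let $J$ be the kernel of the surjection $U\to\Omega$, $b\,\delta c\mapsto b\,dc$. By (C), $J$ contains the left submodule $J'$ generated by the elements
$$\rho(b,c)=\delta(bc)-b\,\delta c-(b_{(1)}\triangleright c)\,\delta b_{(2)}.$$
By (4) the map $\rho:B\otimes_{\mathbb C}B\to U$ is colinear, so $J'$ is a subcomodule.

The image of $\rho(b,c)$ in $\mathbb C\otimes_BU=B/\mathbb C1\cong B^+$ is $(b-\varepsilon(b))(c-\varepsilon(c))$. Thus $\mathbb C\otimes_B(U/J')=B^+/(B^+)^2=V$. By Takeuchi's theorem the map $U/J'\to\Omega$ is an isomorphism, so $J=J'$.

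By definition, $N$ is the image of $J$ under $b\,\delta c\mapsto db\otimes dc$. The Leibniz rule shows that this map is left $B$-linear on $J$. By (1) it sends $-\rho(b,c)$ to
$$db\otimes dc+d(b_{(1)}\triangleright c)\otimes db_{(2)}=(\mathrm{id}+\sigma)(db\otimes dc).$$
The tensors $db\otimes dc$ generate $\Omega\otimes\Omega$ as a left module, and Part 2 follows. ∎

**Corollary D** ([4, Theorem 7.7]). *For the Heckenberger–Kolb calculi, $N=\operatorname{im}(\mathrm{id}+\sigma)$.*

Like the proof in [4], ours uses the Heckenberger–Kolb classification [6, Theorem 7.2]: there are exactly two finite-dimensional irreducible covariant calculi over $B$, with tangent spaces $LE_r|_B$ and $LF_r|_B$. Unlike that proof, it needs neither torsion-freeness of $\nabla$ nor any information about the summands of $\Omega\otimes\Omega$.

*Proof.* It suffices to show that $I=(B^+)^2$. The inclusion $(B^+)^2\subseteq I$ follows from (5).

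Under $b\mapsto l(b_{(1)})b_{(2)}$, the space $B^+$ is a sum of finite-dimensional type-1 right $L$-modules, and so is semisimple. Its submodule $(B^+)^2$ is therefore the intersection of the maximal submodules $M$ containing it. For each such $M$, the functionals vanishing on $M+\mathbb C1$ are primitive and form a finite-dimensional simple $L$-module. They thus form the tangent space of an irreducible calculus, which lies in $T$ by the classification. Hence $I\subseteq M$ for every $M$. ∎

**Example: Theorem B is strictly more general.** First we note a constraint on the operators covered by Theorem A. If $T\neq0$, choose a twisted primitive $X$ with $0\ne X|_B\in T$. For $c\in B^+$ we have
$$X(a\triangleright c)=K'(a_{(1)})\,X(c)\,K(Sa_{(2)}).$$
By (1), the hyperplane $H=\ker X\subset V$ therefore satisfies
$$\bar\sigma(V\otimes H)\subseteq H\otimes V.\tag{6}$$

Now let $u,v\in GL_2(\mathbb C)$ be anticommuting involutions, and let $\Gamma$ be the group of order 8 that they generate. Grade the $\Gamma$-module $W=\mathbb C^2\oplus\mathbb C^2$ by $\Gamma$ as follows. In the first summand, the $\pm1$-eigenline of $u$ has degree $\pm u$. In the second, the $\pm1$-eigenline of $v$ has degree $\pm v$. Then $hW_g=W_{hgh^{-1}}$ for $g,h\in\Gamma$.

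Let $B$ be the tensor algebra of $W$, and let $A=B\rtimes\mathbb C\Gamma$ be its usual bosonisation. This is the Hopf algebra with
$$\Delta g=g\otimes g,\qquad \Delta w=w\otimes1+g\otimes w\qquad(g\in\Gamma,\ w\in W_g).$$
It is free over $B$, and $B$ is the algebra of invariants of $L=(\mathbb C\Gamma)^*$, embedded in $A^\circ$ through the projection $A\to\mathbb C\Gamma$.

Take $I=(B^+)^2$, so that $V=W$ and $dw=g\otimes w$ for $w\in W_g$. A homogeneous basis $(w_i)$ of $W$ gives a left $B$-basis $(dw_i)$ of $\Omega$, and
$$\nabla\Big(\sum_i b_i\,dw_i\Big)=\sum_i db_i\otimes dw_i$$
is a covariant connection. By Proposition C it is a bimodule connection to which Theorem B applies. By (1), $\bar\sigma$ is the Yetter–Drinfeld braiding
$$\bar\sigma(w\otimes w')=gw'\otimes w\qquad(w\in W_g).$$

A hyperplane $H$ satisfying (6) would be stable under $u$ and $v$. These would then act on the line $W/H$ by anticommuting nonzero scalars, which is impossible. So this $\bar\sigma$ does not arise from Theorem A for any choice of $A$, $L$ and $T$.

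## References

1. E. Beggs and S. Majid, *Quantum geodesic flows and curvature*, arXiv:2201.08244.
2. E. Beggs and S. Majid, *Quantum Riemannian Geometry*, Springer, 2020.
3. J. Bhowmick, B. Ghosh, A. O. Krutov and R. Ó Buachalla, *Levi-Civita connection on the irreducible quantum flag manifolds*, arXiv:2411.03102.
4. A. Carotenuto, A. Del Donno, R. Ó Buachalla and J. Razzaq, *Covariant bimodule connections and noncommutative geometric Yang–Baxter solutions*, arXiv:2512.23579.
5. F. Díaz García, A. Krutov, R. Ó Buachalla, P. Somberg and K. R. Strung, *Holomorphic relative Hopf modules over the irreducible quantum flag manifolds*, Lett. Math. Phys. 111 (2021).
6. I. Heckenberger and S. Kolb, *The locally finite part of the dual coalgebra of quantized irreducible flag manifolds*, Proc. London Math. Soc. 89 (2004); arXiv:math/0301244.
7. I. Heckenberger and S. Kolb, *De Rham complex for quantized irreducible flag manifolds*, J. Algebra 305 (2006); arXiv:math/0307402.
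8. A. Joyal and R. Street, *Braided tensor categories*, Adv. Math. 102 (1993).
9. M. Matassa, *Quantum Riemannian geometry of quantum projective spaces*, arXiv:2103.06083.
10. M. Takeuchi, *Relative Hopf modules—equivalences and freeness criteria*, J. Algebra 60 (1979).
11. S. L. Woronowicz, *Solutions of the braid equation related to a Hopf algebra*, Lett. Math. Phys. 23 (1991).
12. D. N. Yetter, *Quantum groups and representations of monoidal categories*, Math. Proc. Cambridge Philos. Soc. 108 (1990).
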